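\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal Harnack inequality with lower order terms]{A short proof of the Harnack inequality for nonlocal equations with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of D\'avila, Quaas and Topp for fully nonlinear nonlocal equations with gradient and zero order terms. The equation is used at two points only. At the first, the solution is touched from below by a multiple of a cutoff function. At the second, it is touched from above by a multiple of a negative power of the same function. The argument covers every order $2s\in(0,2)$, so it also removes the restriction $s>1/2$.
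\end{abstract}

\maketitle

\section{Introduction.}

Elliptic equations with lower order terms arise as soon as one looks for self-similar profiles of a diffusion. The model case is the Gaussian $v(x)=e^{-|x|^2/4}$, which satisfies
\[
\Delta v+\frac12\, x\cdot Dv+\frac N2\, v=0\quad\text{in }\R^N.
\]
For a nonlinear diffusion one looks for the profile as a limit of eigenfunctions in bounded domains, and a Harnack inequality is what keeps the normalized approximations locally bounded. With this application in view, D\'avila, Quaas and Topp~\cite{DQT} established a Harnack inequality for nonlocal equations with lower order terms. The purpose of this note is to give an elementary proof of it.

\medskip

The operators are those of~\cite{DQT}. Fix $N\ge1$, $s\in(0,1)$ and $0<\gamma\le\Gamma$, and let $\mathcal K_0$ be the set of even measurable kernels $K$ such that
\begin{equation}\label{kernel}
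\gamma|z|^{-(N+2s)}\le K(z)\le\Gamma|z|^{-(N+2s)},\qquad z\neq0.
\end{equation}
A family $\{K_{ij}\}\subset\mathcal K_0$ defines the Isaacs operator
\begin{equation}\label{isaacs}
\I(u,x)=\inf_i\sup_j L_{K_{ij}}(u,x),
\end{equation}
where
\[
L_K(u,x)=\mathrm{P.V.}\int_{\R^N}[u(y)-u(x)]K(x-y)\,dy.
\]

In the absence of lower order terms, the Harnack inequality for such kernels goes back to Bass and Levin~\cite{BL} for linear equations, and to Caffarelli and Silvestre~\cite{CS} for fully nonlinear ones. Gradient terms were included, for $s\ge1/2$, by Chang-Lara and D\'avila~\cite{CD}. For $s<1/2$, Chen and Zhang~\cite{CZ} obtained Harnack estimates for linear parabolic equations, under assumptions on the divergence of the drift.

We prove the following theorem. For $s>1/2$ it is the main result of~\cite{DQT}, Theorem~1.2 there.

\begin{teo}\label{main}
Let $s\in(0,1)$, let $\Omega\subset\R^N$ be open, and let $\tilde\Omega$ be a nonempty set with compact closure in $\Omega$. Let $c,f$ be bounded functions in $\Omega$, and let $|g(x,q)|\le M_1|q|$ for $x\in\Omega$, $q\in\R^N$. If $u\ge0$ in $\R^N$ is a viscosity solution of
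\begin{equation}\label{eq}
\I(u)+g(x,Du)+c(x)u=f(x)\quad\text{in }\Omega,
\end{equation}
with $\I$ as in~\eqref{isaacs}, then
\[
\sup_{\tilde\Omega}u\le C\Big(\inf_{\tilde\Omega}u+\|f\|_\infty\Big).
\]
The constant $C$ depends only on $N,s,\gamma,\Gamma,M_1,\|c\|_\infty,\Omega$ and $\tilde\Omega$.
\end{teo}

Two comments on the statement are needed. First, in~\cite{DQT} the infimum is printed over $\Omega$, and the inclusion $\tilde\Omega\Subset\Omega$ is left implicit. The form above is the intended one, compare~\cite[Theorem~3.2]{DQT}. The printed form fails already for $(x_N)_+^s$, which is $s$-harmonic in $B_1(e_N)$ and has infimum zero there. Second, $s$ is fixed, as in the original statement. The method of~\cite{CS} also gives constants that stay bounded as $s\to1$, and some steps of the proof in~\cite{DQT} keep track of this. Such uniformity is not part of the theorem, and our argument does not provide it.

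\medskip

The proof in~\cite{DQT} follows~\cite{CS}. It divides $u$ by a perturbed principal eigenfunction, whose existence and regularity must be known, and this creates a nonlocal drift. It then applies twice an $L^\varepsilon$ estimate, which rests on a nonlocal ABP inequality and a covering argument. Flores Sep\'ulveda and Nornberg~\cite{FN} noted that this proof works for all $s$ when there is no gradient term. They also gave a simpler one in that case, for the special kernels $(Az\cdot z)|z|^{-N-2s-2}$.

The shortest treatment of general kernels that we know is that of Fern\'andez-Real and Ros-Oton~\cite[Section~3.3]{FR}, for equations without lower order terms. As in Ros-Oton and Serra~\cite{RS}, the inequality is split into two halves: a weighted integral of a supersolution is bounded by its infimum, and the supremum of a subsolution is bounded by the same integral. We keep this division. Our proof of the first half, Lemma~\ref{lower}, is the one in~\cite[Theorem~2.2]{RS}. Versions of it with lower order terms appear in~\cite[Lemma~4.1]{DQT} and in~\cite{FN}.

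The simplification lies in the second half, Lemma~\ref{upper}. In~\cite[Section~5]{CS2} and~\cite{FR} this half is deduced from an estimate for supersolutions, applied in a small ball to a truncation of a constant minus $u$. We obtain it from a single evaluation of the equation. Let $\eta$ be a cutoff function and let $x$ be a maximum point of $\eta^{N/s}u$. The part of the operator outside $B_r(x)$ contains a negative term of size $r^{-2s}u(x)$. The part inside $B_r(x)$ and both lower order terms are at most $C\eta(x)^{-2}u(x)$. Hence the negative term absorbs all three when $r$ is a small multiple of $\eta(x)^{1/s}$. No level set is measured, no auxiliary equation is derived, and there is no iteration or chain of balls.

Both ingredients of this step have precedents. Touching $u$ from above with a function that blows up at the boundary is the starting point in~\cite{CS,CS2}. Bounding a nonlocal operator at a global maximum by means of an integral norm is an idea of C\'ordoba and C\'ordoba~\cite{CC}, developed by Constantin and Vicol~\cite{CV}; see also Silvestre~\cite{S}. Our contribution is to combine the two, with the exponent and radius above, so that the local estimate closes at the contact point.

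\medskip

Section~\ref{SecPre} fixes the notion of solution and lists elementary bounds on the kernels. Section~\ref{SecHar} proves the Harnack inequality for the extremal operators, and Section~\ref{SecProof} deduces Theorem~\ref{main}. The proofs use no result from the literature.

\section{Preliminaries and notion of solution}\label{SecPre}

Throughout, $u:\R^N\to[0,\infty)$ is measurable, and continuous in $\Omega$. Coefficients are defined at every point, and $\|\cdot\|_\infty$ is the supremum norm. We write
\[
w(y)=(1+|y|)^{-(N+2s)},\qquad \|u\|_{L^1(w)}=\int_{\R^N}u\,w\,dy .
\]
For $A\subset\R^N$, let $L_K[A]$ and $\I[A]$ be the operators $L_K$ and $\I$ with the integration restricted to $A$, and set
\[
\M^-[A]=\inf_{K\in\mathcal K_0}L_K[A],\qquad \M^+[A]=\sup_{K\in\mathcal K_0}L_K[A].
\]

Let $B=B_r(x)$ be a ball with $\overline B\subset\Omega$. A function $\varphi\in C^2(\overline B)$ \emph{touches $u$ from above at $x$} if $\varphi\ge u$ in $B$ and $\varphi(x)=u(x)$. Touching from below is defined by reversing the inequality. As in~\cite{DQT}, $u$ is a viscosity solution of~\eqref{eq} if
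\begin{equation}\label{visc}
\I[B](\varphi,x)+\I[B^c](u,x)+g(x,D\varphi(x))+c(x)u(x)-f(x)
\end{equation}
is nonnegative whenever $\varphi$ touches $u$ from above at $x$, and nonpositive whenever $\varphi$ touches $u$ from below at $x$. Since $u\ge0$, the integrals over $B^c$ are well defined in $(-\infty,+\infty]$.

Given constants $M_1,M_2,C_0\ge0$, we consider the extremal inequalities
\begin{align}
\M^-u-M_1|Du|-M_2u&\le C_0\quad\text{in }\Omega,\label{super}\\
\M^+u+M_1|Du|+M_2u&\ge-C_0\quad\text{in }\Omega.\label{sub}
\end{align}
They are understood in the same way: $Du$ stands for $D\varphi(x)$ and $\M^\pm u$ stands for $\M^\pm[B](\varphi,x)+\M^\pm[B^c](u,x)$, where $\varphi$ touches $u$ from below in~\eqref{super} and from above in~\eqref{sub}.

\medskip

Given $\tilde\Omega$ as in Theorem~\ref{main}, fix once and for all
\[
\eta\in C_c^\infty(\Omega),\qquad 0\le\eta\le1,\qquad \eta=1\ \text{ in }\tilde\Omega,
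\]
extended by zero to $\R^N$. From now on, $C$ and $C_1$ denote positive constants that depend only on $N,s,\gamma,\Gamma,M_1,M_2$ and $\eta$.

Let $K\in\mathcal K_0$, $x\in\supp\eta$, $0<r\le1$ and $B=B_r(x)$. Since $K$ is even, for $A=B$ and for $A=B^c$ we have
\[
L_K[A](\varphi,x)=\frac12\int_{A-x}[\varphi(x+z)+\varphi(x-z)-2\varphi(x)]K(z)\,dz .
\]
As $\int\min\{1,|z|^2\}K(z)\,dz\le C$, Taylor's formula gives
\begin{equation}\label{taylor}
|L_K[B](\varphi,x)|\le C\sup_B|D^2\varphi|,\qquad |L_K[B^c](\eta,x)|\le C .
\end{equation}
For $y\in B^c$ we have $|x-y|\le(1+|x|)(1+|y|)$ and $1+|y|\le(2+|x|)|x-y|/r$. Since $\supp\eta$ is bounded, \eqref{kernel} yields
\begin{equation}\label{weight}
C^{-1}w(y)\le K(x-y)\le Cr^{-(N+2s)}w(y)\quad\text{for }y\in B^c.
\end{equation}
Finally, integration of the lower bound in~\eqref{kernel} gives
\begin{equation}\label{mass}
\int_{B^c}K(x-y)\,dy\ge\kappa r^{-2s},\qquad\kappa=\frac{\gamma N|B_1|}{2s}.
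\end{equation}

\section{Harnack inequality for the extremal operators}\label{SecHar}

We begin with the estimate for supersolutions, following~\cite{RS}.

\begin{lema}\label{lower}
If $u\ge0$ satisfies~\eqref{super}, then
\[
\|u\|_{L^1(w)}\le C\Big(\inf_{\tilde\Omega}u+C_0\Big).
\]
\end{lema}

\begin{proof}
Let $m$ be the largest number such that $m\eta\le u$ in $\R^N$. Then $0\le m\le\inf_{\tilde\Omega}u$. The function $u-m\eta$ is continuous on the compact set $\supp\eta$, and it vanishes at some point $x$ of this set, since otherwise $m$ could be increased. Thus $m\eta$ touches $u$ from below at $x$, and $u(x)\le m$.

Let $B=B_r(x)$ with $r$ small. By~\eqref{taylor} and~\eqref{weight}, every $K\in\mathcal K_0$ satisfies $L_K[B](m\eta,x)\ge-Cm$ and
\begin{align*}
L_K[B^c](u,x)&=mL_K[B^c](\eta,x)+\int_{B^c}(u-m\eta)(y)K(x-y)\,dy\\
&\ge-Cm+C^{-1}\int_{B^c}(u-m\eta)\,w\,dy .
\end{align*}
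Since also $M_1|mD\eta(x)|+M_2u(x)\le Cm$, inequality~\eqref{super} gives
\[
\int_{B^c}(u-m\eta)\,w\,dy\le C(m+C_0).
\]
To conclude, let $r\to0$ and add $m\int\eta w\,dy\le Cm$.
\end{proof}

For subsolutions we use a negative power of the same cutoff function.

\begin{lema}\label{upper}
If $u\ge0$ satisfies~\eqref{sub}, then
\[
\sup_{\tilde\Omega}u\le C\big(\|u\|_{L^1(w)}+C_0\big).
\]
\end{lema}

\begin{proof}
Let $p=N/s$, and let $t$ be the maximum of $\eta^pu$, attained at $x\in\supp\eta$. Since $\sup_{\tilde\Omega}u\le t$, it suffices to bound $t$. We may assume that $t>0$ and $\|u\|_{L^1(w)}<\infty$. Set
\[
d=\eta(x)\in(0,1],\qquad r=\theta d^{1/s},\qquad B=B_r(x),
\]
where $\theta\in(0,1]$ satisfies $\theta\|D\eta\|_\infty\le1/2$ and will be fixed below.

Since $r\le\theta d$, we have $\eta\ge d/2$ in $\overline B$. Hence $\overline B\subset\Omega$, and $\varphi=t\eta^{-p}$ is smooth in $\overline B$ and touches $u$ from above at $x$. Differentiating twice and using $u(x)=td^{-p}$, we find
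\[
|D\varphi|+|D^2\varphi|\le Ct\eta^{-p-2}\le Cd^{-2}u(x)\quad\text{in }B.
\]
By~\eqref{taylor}, it follows that
\[
\M^+[B](\varphi,x)+M_1|D\varphi(x)|+M_2u(x)\le C_1d^{-2}u(x)=C_1\theta^{2s}r^{-2s}u(x),
\]
with $C_1$ independent of $\theta$. Outside $B$, \eqref{weight} and~\eqref{mass} give
\[
\M^+[B^c](u,x)\le Cr^{-(N+2s)}\|u\|_{L^1(w)}-\kappa r^{-2s}u(x).
\]
By~\eqref{sub}, the left-hand sides of the last two inequalities add up to at least $-C_0$. Therefore
\[
(\kappa-C_1\theta^{2s})\,r^{-2s}u(x)\le Cr^{-(N+2s)}\|u\|_{L^1(w)}+C_0 .
\]
Now fix $\theta$ so small that $C_1\theta^{2s}\le\kappa/2$, and multiply by $r^{N+2s}\le1$. Since $r^Nu(x)=\theta^Nd^pu(x)=\theta^Nt$, we obtain
\[
\frac\kappa2\,\theta^Nt\le C\|u\|_{L^1(w)}+C_0 ,
\]
which is the required bound for $t$.
\end{proof}

Together, the two lemmas give the next theorem. The case $\Omega=B_2$, $\tilde\Omega=B_{1/2}$ contains~\cite[Theorem~3.2]{DQT}.

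\begin{teo}\label{extremal}
Let $s\in(0,1)$, and let $u\ge0$ in $\R^N$ satisfy~\eqref{super} and~\eqref{sub}. Then
\[
\sup_{\tilde\Omega}u\le C\Big(\inf_{\tilde\Omega}u+C_0\Big),
\]
where $C$ depends only on $N,s,\gamma,\Gamma,M_1,M_2,\Omega$ and $\tilde\Omega$.
\end{teo}

\begin{proof}
Insert the bound of Lemma~\ref{lower} into Lemma~\ref{upper}, and recall that the choice of $\eta$ depends only on $\Omega$ and $\tilde\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{SecProof}

Set $M_2=\|c\|_\infty$ and $C_0=\|f\|_\infty$. The nonlocal terms in~\eqref{visc} satisfy $\M^-[A]\le\I[A]\le\M^+[A]$ for $A=B$ and $A=B^c$. Since $u\ge0$, the remaining terms satisfy
\[
|g(x,D\varphi(x))+c(x)u(x)-f(x)|\le M_1|D\varphi(x)|+M_2u(x)+C_0 .
\]
Hence a nonnegative viscosity solution of~\eqref{eq} satisfies~\eqref{super} and~\eqref{sub}, and Theorem~\ref{extremal} applies.\qed

\end{document}
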